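\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\detdrei{\mathrm{det}_3}
\def\clo{\overline\Omega}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cof}{cof}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title[Limits of $3\times 3$ determinants]%
{Limits of 3 by 3 determinants\\ and of their cofactors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L35 (14M12, 15A15)}

\begin{document}

\begin{abstract}
  Hüttenhain and Lairez proved that the boundary of the orbit of the
  $3\times 3$ determinant has exactly two irreducible components. We give a
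  short elementary proof, based on the Gram--Schmidt process and on the
  classical identities between a matrix and its cofactors. It needs no
  invariant theory, no blowup, no classification of spaces of singular
  matrices and no computer.
\end{abstract}

\maketitle

\section*{Introduction}

The geometric complexity theory of \citet{MS01} leads one to ask which
polynomials are limits of determinants of matrices of linear forms.
For matrices of size three, the problem was posed by
\citet[Problem~5.4]{La15} and solved by \citet{HL16}. This note gives a
simpler proof of their theorem.

Let~$W$ be the space of complex $3\times 3$ matrices, with
coordinates~$x_1,\dotsc,x_9$ read row by row. Let~$\bC[W]_d$ be the space of
forms of degree~$d$ on~$W$, and let~$\detdrei\in\bC[W]_3$ be the determinant.
A nonzero cubic form~$P$ has a projective orbit
\[ \Omega(P) = \{ [P\circ a] \mid a\in\GL(W) \} \subset \bP(\bC[W]_3), \]
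with Zariski closure~$\clo(P)$ and
\emph{boundary}~$\partial\Omega(P) = \clo(P)\setminus\Omega(P)$.

\begin{theorem}[Hüttenhain and Lairez]\label{theo:main}
  The irreducible components of~$\partial\Omega(\detdrei)$ are the two
  distinct varieties~$\clo(P_1)$ and~$\clo(P_2)$, where
  \begin{align*}
    P_1 &= \det\begin{pmatrix}
      x_1 & x_2 & x_3\\ x_4 & x_5 & x_6\\ x_7 & x_8 & -x_1-x_5
    \end{pmatrix},\\
    P_2 &= x_4x_1^2 + x_5x_2^2 + x_6x_3^2
           + x_7x_1x_2 + x_8x_2x_3 + x_9x_1x_3 .
  \end{align*}
\end{theorem}

The original proof resolves the rational map~$[a]\mapsto[\detdrei\circ a]$ by
a blowup of the set of semistable points for the stabilizer of~$\detdrei$. It
relies on geometric invariant theory, on the classification of the linear
spaces of singular $3\times3$ matrices, on the purity of the boundary and on
four dimensions found by computer. The survey of \citet{DL25} refers to that
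paper and to the thesis of \citet{Hu17} for the absence of a third component,
and we know of no other approach.

The difficulty is that a sequence of determinants may converge while the
matrices diverge, however they are chosen. We normalize the matrix of
\emph{cofactors} instead, whose entries are derivatives of the determinant.
If the limit needs all nine variables, it is enough to make the first row and
the first column of that matrix orthonormal: the four other entries are then
bounded automatically, and the limit can be read from the cofactor
identities. This argument, given in~\S\ref{sec:only}, is our contribution.
Before that, \S\ref{sec:two} constructs the two components and deals with the
limits in fewer variables.

Several ingredients come from earlier work. The degeneration to~$P_2$ is due
to \citet[Proposition~3.5.1]{LMR13}. The link between~$P_1$ and singular
substitutions, and the use of the span of the partial derivatives to
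tell~$P_1$ from~$P_2$, are in \citet[\S1]{HL16}; see also \citet{Hu17}. We
reprove these facts without the dimensions of the orbits.
Identity~\eqref{eq:jacobi} below is a case of the Desnanot--Jacobi identity.
Writing a cofactor matrix of rank one as a column times a row is a classical
device, recently applied to boundary forms, for another purpose,
by \citet{Sh26}.

\section{Two closed subsets of the boundary}
\label{sec:two}

Orbits are constructible, and a constructible set has the same closure in the
Zariski and in the Euclidean topology \citep[\S I.10]{Mu99}. Scalar factors
can be absorbed in a substitution, so~$[Q]\in\clo(P)$ if and only if
$Q = \lim P\circ a_n$ for some sequence~$a_n\in\GL(W)$. By density, we may
equally allow~$a_n\in\End(W)$.

For~$p\in W$, let~$\partial_p$ be the derivative in the direction~$p$. A
form~$P$ is \emph{concise} if the linear map~$p\mapsto\partial_pP$ is
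injective. The forms that are not concise make up a closed $\GL(W)$-stable
set. The form~$P_1$ is not concise, since it does not involve~$x_9$. The
forms~$\detdrei$ and~$P_2$ are concise: for each of them, the nine partial
derivatives are nonzero and no two have a monomial in common.

We write~$\cof M$ for the matrix of cofactors of a $3\times3$ matrix~$M$. Its
entries are the derivatives of~$\det M$ with respect to the entries of~$M$,
and
\begin{equation}\label{eq:cof}
  M(\cof M)^T = (\cof M)^TM = (\det M)\,I,
  \qquad \cof(\cof M) = (\det M)\,M .
\end{equation}

\begin{lemma}\label{lem:P1}
  The points of~$\clo(\detdrei)$ that are not concise are exactly the points
  of~$\clo(P_1)$. In particular, $\clo(P_1)\subset\partial\Omega(\detdrei)$.
\end{lemma}

\begin{proof}
  The form~$P_1$ comes from~$\detdrei$ by a linear substitution and is not
  concise. So every point of~$\clo(P_1)$ lies in~$\clo(\detdrei)$, is not
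  concise, and therefore is not in~$\Omega(\detdrei)$.

  Conversely, suppose that~$P=\lim\detdrei\circ a_n$ and
  that~$\partial_pP=0$ with~$p\neq0$. If~$\pi\in\End(W)$ is a projection with
  kernel~$\bC p$, then~$P = P\circ\pi = \lim\detdrei\circ a_n\pi$. Hence it
  suffices to show that~$\detdrei\circ a$ is a limit of forms~$P_1\circ b$
  whenever~$a\in\End(W)$ is singular.

  Let~$H$ be a hyperplane containing the image of~$a$. The group~$\GL(W)$ is
  transitive on hyperplanes, so for~$g$ in a dense open subset of~$\GL(W)$,
  the hyperplane~$g(H)$ has an equation~$\Tr(CX)=0$ with~$C$ invertible.
  Scale~$C$ so that~$\det C=1$, and define~$b\in\End(W)$
  by~$b(x)=C\cdot g(a(x))$. All the matrices~$b(x)$ are traceless, so
  $\detdrei\circ ga = \detdrei\circ b = P_1\circ b$. Now let~$g$ tend to the
  identity.
\end{proof}

\begin{lemma}\label{lem:P2}
  We have~$\clo(P_2)\subset\partial\Omega(\detdrei)$, and neither
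  of~$\clo(P_1)$ and~$\clo(P_2)$ contains the other.
\end{lemma}

\begin{proof}
  Put~$u=(x_1,x_2,x_3)^T$ and
  \[
    A=\begin{pmatrix} 0&x_3&-x_2\\ -x_3&0&x_1\\ x_2&-x_1&0 \end{pmatrix},
    \qquad
    S=\begin{pmatrix} 2x_4&x_7&x_9\\ x_7&2x_5&x_8\\ x_9&x_8&2x_6 \end{pmatrix}.
  \]
  Since~$\det A=0$ and~$\cof A=uu^T$, the form~$t^{-1}\det(A+tS)$ tends
  to~$u^TSu=2P_2$ as~$t\to0$. Thus~$\clo(P_2)\subset\clo(\detdrei)$. As~$P_2$
  is concise, $[P_2]\notin\clo(P_1)$. It remains to see that
  neither~$[\detdrei]$ nor~$[P_1]$ lies in~$\clo(P_2)$.

  The singular locus of~$P_2$, that is, the common zero set in~$W$ of its
  partial derivatives, contains the linear space~$x_1=x_2=x_3=0$. By
  compactness of the Grassmannian, every form in~$\clo(P_2)$ is therefore
  singular along a linear space of dimension~$6$. But the singular locus
  of~$\detdrei$ is the variety~$R$ of matrices of rank at most one, which is
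  irreducible of dimension~$5$.

  The restriction of~$\detdrei$ to the traceless matrices is singular at~$X$
  if and only if~$\cof X=\mu I$ for some~$\mu\in\bC$. If~$\mu$ were nonzero,
  $X$ would be scalar by~\eqref{eq:cof}, hence zero, contradicting
  $\cof X\neq0$. So the singular locus of this restriction
  is~$R\cap\{\Tr=0\}$, of dimension~$4$. Taking the free variable~$x_9$ into
  account, the singular locus of~$P_1$ has dimension~$5$ as well.
\end{proof}

\section{The boundary contains nothing else}
\label{sec:only}

By Lemma~\ref{lem:P1}, only the concise limits remain to be found. We first
record some identities that hold on the orbit.

Let~$P=\lambda\det M$, where~$\lambda\neq0$ is a scalar and the
entries~$M_{ij}$ form a basis of the linear forms on~$W$. Let~$(p_{ij})$ be
the dual basis of~$W$, and write~$\partial_{ij}$ for~$\partial_{p_{ij}}$,
which is the derivative with respect to~$M_{ij}$. Consider the matrices
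\[ Y=\lambda M \qquad\text{and}\qquad D=(\partial_{ij}P)_{i,j}=\lambda\cof M, \]
of linear and of quadratic forms respectively. Differentiating once more, we
find
\begin{equation}\label{eq:second}
  \partial_{ij}\partial_{i'j'}P=
  \begin{cases}
    0 & \text{if $i=i'$ or $j=j'$,}\\
    \pm Y_{kl} & \text{if $\{i,i',k\}=\{j,j',l\}=\{1,2,3\}$,}
  \end{cases}
\end{equation}
where the sign depends only on the indices. From~\eqref{eq:cof} and the
definitions, we get
\begin{equation}\label{eq:ident}
  \det Y=\lambda^2P,\qquad \cof Y=\lambda D,\qquad
  YD^T=D^TY=\lambda P\,I,\qquad \cof D=P\,Y.
\end{equation}
The matrix~$M$ does not appear in these relations. The next lemma says that
they survive in a concise limit, even when~$M$ does not.

\begin{lemma}\label{lem:limit}
  Let~$P$ be concise, with~$[P]\in\clo(\detdrei)$. There are a
  scalar~$\lambda$ (possibly zero), nine vectors~$p_{ij}\in W$ (possibly
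  dependent) and a matrix~$Y$ of linear forms such that~\eqref{eq:second}
  and~\eqref{eq:ident} hold with~$D=(\partial_{ij}P)_{i,j}$, and such that
  the first row and the first column of~$D$ each consist of three linearly
  independent forms.
\end{lemma}

\begin{proof}
  Write~$P=\lim Q_n$ with~$Q_n\in\detdrei\circ\GL(W)$, and fix Hermitian
  norms on~$W$ and on the spaces~$\bC[W]_d$. There is a constant~$c$ such
  that, for all large~$n$,
  \begin{alignat}{2}
    \|p\| &\leq c\,\|\partial_pQ_n\|
      &\qquad&\text{for all } p\in W, \label{eq:concise}\\
    \|F\|\,\|G\| &\leq c\,\|FG\|
      &&\text{for all } F,G\in\bC[W]_2. \label{eq:product}
  \end{alignat}
  Indeed, $\partial_pP$ and~$FG$ do not vanish when~$p$, $F$ and~$G$ range
  over the unit spheres, which are compact, and~$\partial_pQ_n$ tends
  to~$\partial_pP$ uniformly for~$\|p\|=1$.

  For each~$n$, write~$Q_n=\lambda\det M$ and define~$p_{ij}$, $Y$ and~$D$ as
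  above; we leave their dependence on~$n$ out of the notation. For
  invertible constant matrices~$U$ and~$V$, replacing~$(\lambda,M)$
  by~$(\lambda\det(UV),\,U^{-1}MV^{-1})$ preserves~$Q_n$ and turns~$D$
  into~$U^TDV^T$. So we may perform any invertible row and column operations
  on~$D$, whose nine entries are linearly independent. By the Gram--Schmidt
  process, column operations make~$D_{11},D_{12},D_{13}$ orthonormal. Then row
  operations that leave the first row untouched make~$D_{11},D_{21},D_{31}$
  orthonormal too.

  We claim that all the data are now bounded as~$n\to\infty$.
  By~\eqref{eq:concise}, the vectors~$p_{1j}$ and~$p_{i1}$ are bounded.
  For~$i,j\in\{2,3\}$, the identity~$\cof D=Q_nY$ and~\eqref{eq:second} give
  \begin{equation}\label{eq:jacobi}
    D_{11}D_{ij} = D_{1j}D_{i1} \pm Q_n\cdot\partial_{1j}\partial_{i1}Q_n .
  \end{equation}
  The right-hand side involves only~$Q_n$, $p_{1j}$ and~$p_{i1}$, so it is
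  bounded. Since~$\|D_{11}\|=1$, the form~$D_{ij}$ is bounded
  by~\eqref{eq:product}, and then so is~$p_{ij}$ by~\eqref{eq:concise}. All
  nine vectors being bounded, so are~$Y$, by~\eqref{eq:second},
  and~$\lambda=\partial_{11}\partial_{22}\partial_{33}Q_n$.

  Along a subsequence, $\lambda$, $Y$ and the~$p_{ij}$ converge. The
  relations~\eqref{eq:second} and~\eqref{eq:ident} pass to the limit, and so
  does the orthonormality of the first row and of the first column of~$D$.
\end{proof}

\begin{lemma}\label{lem:rank1}
  Let~$B$ be a nonzero $3\times3$ matrix of forms of degree~$d$
  with~$\cof B=0$. Then~$B=vw^T$, where~$v$ and~$w$ are nonzero columns of
  forms of degrees~$e$ and~$d-e$, for some~$0\leq e\leq d$.
\end{lemma}

\begin{proof}
  Let~$v$ be a nonzero column of~$B$ divided by the greatest common divisor
  of its entries. As~$B$ has rank one, its $j$th column is~$w_jv$ for some
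  rational function~$w_j$. The reduced denominator of~$w_j$ divides all the
  entries of~$v$, so it is constant. Finally, the factors of a nonzero form
  are forms.
\end{proof}

\begin{lemma}\label{lem:concise}
  Every concise point of~$\clo(\detdrei)$ lies in~$\Omega(\detdrei)$ or
  in~$\Omega(P_2)$.
\end{lemma}

\begin{proof}
  Let~$[P]$ be such a point. It suffices to write~$P$ as~$\detdrei\circ a$ or
  as~$P_2\circ a$ with~$a\in\End(W)$. Indeed, $\partial_pP$ then vanishes
  for~$p\in\ker a$, so~$a$ is invertible. Take~$\lambda$, $p_{ij}$, $Y$
  and~$D$ from Lemma~\ref{lem:limit}. If~$\lambda\neq0$,
  then~$P=\lambda^{-2}\det Y$ and we are done. Assume that~$\lambda=0$, so
  that
  \[ \cof Y=0,\qquad YD^T=D^TY=0,\qquad \cof D=P\,Y. \]

  We first show that~$Y=0$. Otherwise, Lemma~\ref{lem:rank1} gives~$Y=rs^T$,
  where one of the nonzero columns~$r$ and~$s$ is constant.
  From~$YD^T=D^TY=0$ we get~$Ds=0$ and~$D^Tr=0$. One of these equations
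  yields a linear dependence over~$\bC$ in the first row or in the first
  column of~$D$, which is impossible.

  It follows that~$\cof D=0$, so~$D=vw^T$ by Lemma~\ref{lem:rank1} again. The
  entries of~$v$ are linearly independent, because those of the first column
  of~$D$ are, and likewise for~$w$. In particular neither~$v$ nor~$w$ is
  constant, so both are linear. On a general $3$-dimensional subspace
  of~$W$, each of them restricts to a basis of the linear forms, and the
  products~$v_iw_j$ span the $6$-dimensional space of quadratic forms.
  Since~$v_iw_j=\partial_{ij}P$, the span~$L$ of the vectors~$p_{ij}$ has
  dimension at least~$6$.

  Choose coordinates~$y_1,\dotsc,y_9$ on~$W$ such that~$L$ contains the
  subspace $y_1=y_2=y_3=0$. As~$Y=0$, relation~\eqref{eq:second} shows
  that~$\partial_p\partial_qP=0$ for all~$p,q\in L$. So every monomial of~$P$
  has degree at most one in~$y_4,\dotsc,y_9$, hence degree at least two
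  in~$y_1,y_2,y_3$. This means that
  \[ P=\ell_4y_1^2+\ell_5y_2^2+\ell_6y_3^2
       +\ell_7y_1y_2+\ell_8y_2y_3+\ell_9y_1y_3 \]
  for some linear forms~$\ell_4,\dotsc,\ell_9$, that is,
  $P=P_2(y_1,y_2,y_3,\ell_4,\dotsc,\ell_9)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
  A point of~$\partial\Omega(\detdrei)$ lies in~$\Omega(P_2)$ if it is
  concise, by Lemma~\ref{lem:concise}, and in~$\clo(P_1)$ if it is not, by
  Lemma~\ref{lem:P1}. Together with the inclusions of Lemmas~\ref{lem:P1}
  and~\ref{lem:P2}, this gives
  \[ \partial\Omega(\detdrei)=\clo(P_1)\cup\clo(P_2). \]
  These two closed sets are irreducible because~$\GL(W)$ is, and neither
  contains the other by Lemma~\ref{lem:P2}. They are therefore the
  irreducible components of the boundary.
\end{proof}

\begin{thebibliography}{9}
\raggedright

\bibitem[Dutta and Lysikov(2025)]{DL25}
P.~Dutta and V.~Lysikov (2025).
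\emph{Recent advances in debordering methods}.
arXiv:2510.13049.

\bibitem[H\"uttenhain(2017)]{Hu17}
J.~Hüttenhain (2017).
\emph{Geometric complexity theory and orbit closures of homogeneous forms}.
PhD thesis, Technische Universität Berlin.

\bibitem[H\"uttenhain and Lairez(2016)]{HL16}
J.~Hüttenhain and P.~Lairez (2016).
The boundary of the orbit of the 3-by-3 determinant polynomial.
\emph{C. R. Math.} 354.9, 931--935. arXiv:1512.02437.

\bibitem[Landsberg(2015)]{La15}
J.~M.~Landsberg (2015).
Geometric complexity theory: an introduction for geometers.
\emph{Ann. Univ. Ferrara} 61, 65--117.

\bibitem[Landsberg, Manivel, and Ressayre(2013)]{LMR13}
J.~M.~Landsberg, L.~Manivel, and N.~Ressayre (2013).
Hypersurfaces with degenerate duals and the geometric complexity theory
program.
\emph{Comment. Math. Helv.} 88, 469--484.

\bibitem[Mulmuley and Sohoni(2001)]{MS01}
K.~D.~Mulmuley and M.~Sohoni (2001).
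Geometric complexity theory I: an approach to the P vs.\ NP and related
problems.
\emph{SIAM J. Comput.} 31.2, 496--526.

\bibitem[Mumford(1999)]{Mu99}
D.~Mumford (1999).
\emph{The red book of varieties and schemes}. Second edition.
Lecture Notes in Mathematics 1358. Springer.

\bibitem[Sheshadri(2026)]{Sh26}
K.~Sheshadri (2026).
\emph{Determinant boundaries and gaps in determinantal complexity}.
arXiv:2611.03554.

\end{thebibliography}

\end{document}
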